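\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\setlist[enumerate,1]{label={(\alph*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mU}{\mathcal U}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The critical window of the random greedy high-girth process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linial and Simkin introduced a random greedy algorithm that extends a Hamilton cycle on $n$ vertices to a $k$-regular graph of girth at least $g$. They proved that it succeeds with high probability when $g\le c\log_{k-1}n$ with $c<1$ fixed. We prove that it succeeds with high probability whenever $\log_{k-1}n-g\to\infty$, and that this cannot be improved: for $g=\log_{k-1}n+O(1)$ the probability of success is $\Phi(\lambda)+o(1)$, where $\lambda=(k-1)^g/(k(k-2)n)$ and $\Phi$ is an explicit function decreasing from $1$ to $0$. Consequently, restarting the algorithm yields girth $\log_{k-1}n+\omega(1)$ in expected polynomial time.
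\end{abstract}
\maketitle

\section{Introduction}

Fix $k\ge3$. How large can the \textbf{girth}, the length of a shortest cycle, be in a $k$-regular graph on $n$ vertices? Counting the vertices in a ball gives the upper bound $2\log_{k-1}n+O(1)$. The combinatorial argument of Erd\H os and Sachs \cite{ES} and its refinements (see \cite{EJ}) give girth $\log_{k-1}n+O(1)$. For suitable $k$, algebraic constructions raise the leading constant to $4/3$ \cite{LPS}, and a recent one, quoted in \cite[Lemma 5]{KR}, raises it to $8/5$.

Linial and Simkin \cite{LS} approached the problem with a random greedy algorithm. Their \textbf{$(G,g,k)$-high-girth process} starts from a graph $G$ on an even number $n$ of vertices and repeats the following step until the graph is $k$-regular.
\begin{itemize}
\item Call a vertex \textbf{unsaturated} if its degree is the current minimum degree. Call a pair of unsaturated vertices \textbf{available} if their distance is at least $g-1$.
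\item If no pair is available, stop. Otherwise, join a uniformly random available pair by an edge.
\end{itemize}
The process \textbf{saturates} if it reaches a $k$-regular graph. It never creates a cycle shorter than $g$. The main result of \cite{LS}, which as far as we know has not been improved, is the following:
\begin{equation}\label{eq:LS}
\text{\parbox{0.85\textwidth}{If $c<1$ is fixed, $g\le c\log_{k-1}n$ and $G$ is a Hamilton cycle, then the process saturates with high probability (w.h.p.), that is, with probability $1-o(1)$.}}
\end{equation}

We find exactly where this behavior ends. Let $\xi_1,\xi_2,\ldots$ be independent exponential random variables of mean $1$, and put
\[
\lambda=\frac{(k-1)^g}{k(k-2)\,n},\qquad \Xi=\sum_{j\ge1}\frac{\xi_j}{j(2j-1)},\qquad \Phi(\lambda)=\Prob\left[1-e^{-\Xi}\le e^{-\lambda}\right].
\]
The function $\Phi$ is continuous and strictly decreasing, with $\Phi(0)=1$ and $\Phi(\lambda)\to0$ as $\lambda\to\infty$.

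\begin{thm}\label{thm:main}
Fix $k\ge3$ and $\Lambda>0$. Let $n$ be even, let $G$ be a Hamilton cycle on $n$ vertices, and let $g=g(n)\ge3$ be an integer for which $\lambda\le\Lambda$. Then the $(G,g,k)$-high-girth process saturates with probability $\Phi(\lambda)+o(1)$.
\end{thm}

This has the following consequences for the same process.

\begin{thm}\label{thm:cor}
Fix $k\ge3$.
\begin{enumerate}
\item If $\log_{k-1}n-g\to\infty$, then the process saturates w.h.p.
\item If $g=\log_{k-1}n+O(1)$, then the probability of saturation is bounded away from $0$ and from $1$.
\item There is a function $\omega(n)\to\infty$ such that for $g=\lceil\log_{k-1}n\rceil+\omega(n)$ the probability of saturation tends to $0$, but is at least $1/\log n$. Hence restarting the process produces a $k$-regular graph of girth at least $g$ in expected polynomial time.
\end{enumerate}
\end{thm}

\begin{rmk}
Part (c) exceeds the Erd\H os--Sachs bound by an unbounded additive term, but does not approach the algebraic constructions. We also do not prove that the process fails w.h.p.\ for \emph{every} $g$ with $\lambda\to\infty$; see Section \ref{sec:closing}.
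\end{rmk}

The formula has a simple meaning. Late in the process, a pair of unsaturated vertices is joined by $\lambda$ paths of length at most $g-2$ on average, and it is available with probability about $e^{-\lambda}$. The number $\Phi(\lambda)$ is the limiting probability that the random greedy matching in a large binomial random graph of this density is perfect.

In the range of \eqref{eq:LS}, the unavailable pairs form a polynomially small fraction of all pairs, and the proof in \cite{LS} follows them until they disappear. In the critical window they form a constant fraction throughout the last stage, so a different argument is needed. Ours combines a switching with the rapid mixing of non-backtracking walks on expanders. Switchings were applied to short cycles in random regular graphs by McKay, Wormald and Wysocka \cite{MWW}, and the mixing of non-backtracking walks was studied in \cite{ABLS}. We also use the four-cycle criterion for quasirandomness \cite{CGW}, and Lemma \ref{lem:sample}(b) adapts a computation from \cite[Section 2.1]{LS}. Greedy matching in random graphs was analyzed by Dyer, Frieze and Pittel \cite{DFP}. Its description by exponential variables, from which $\Xi$ arises, appears in the work of Ahlberg, Deijfen and Sfragara \cite{ADS}.

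Section \ref{sec:main} derives Theorem \ref{thm:main} from four claims, whose proofs occupy Sections \ref{sec:balanced}--\ref{sec:end}. Theorem \ref{thm:cor} is deduced in Section \ref{sec:cor}, and Section \ref{sec:closing} lists open problems.

\subsection{Notation}
We write $d=k-1$ and $q=e^{-\lambda}$, so that $\lambda=d^g/((d-1)kn)$. An \textbf{arc} is a directed edge. Paths are directed, and a path is \textbf{short} if its length is at most $g-2$. Norms are Euclidean or operator norms. We assume that $n$ is large. Unless stated otherwise, implicit constants depend only on $k$ and $\Lambda$.

\section{The critical window: proof of Theorem \ref{thm:main}}\label{sec:main}

If $d^g\le n^{0.9}$, then $\lambda\to0$ and the theorem follows from \eqref{eq:LS}. If $k\ge4$, then $g\le c\log_{k-2}n$ for some fixed $c<1$, so by \eqref{eq:LS} the process w.h.p.\ passes through a $d$-regular graph. It therefore suffices to analyze the addition of the last perfect matching.

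\begin{prop}\label{prop:round}
Suppose that $d^g\ge n^{0.9}$ and $\lambda\le\Lambda$. Let $G_0$ be a $d$-regular Hamiltonian graph on $n$ vertices with girth at least $g$. Then the $(G_0,g,k)$-high-girth process saturates with probability $\Phi(\lambda)+o(1)$.
\end{prop}

Let $G_t$ be the graph after $t$ steps. Its edges outside $G_0$ are \textbf{chords}. Let $W_t$ be the set of its vertices of degree $d$, and put $m=m_t=n-2t$ and $p=m/n$. We call $m$ the \textbf{size} at time $t$. The pairs in $W_t$ are split into the available ones, $\mA_t$, and the \textbf{forbidden} ones, $\mB_t$. Let $H_t=(W_t,\mA_t)$. For a vertex $v$ and $0\le\ell\le g-2$, let $X_\ell(v)$ count the paths of length $\ell$ from $v$ to unsaturated vertices.

We fix a constant $\gamma>0$ that is small in terms of $k$ and $\Lambda$, then a constant $\eta>0$ that is much smaller than $\gamma$, and set $\alpha=\eta/100$. Let $t_1$ and $t_2$ be the first times with $m\le n^{1-\eta}$ and $m\le n^{1/5}$, respectively.

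\begin{obs}\label{obs}
Let $G'$ be a graph of girth at least $g$ obtained from $G_0$ by adding a matching, let $v$ be a vertex, and let $\ell<g$.
\begin{enumerate}
\item $\sum_jX_j(v)d^{-j}\le k$.
\item If $a$ has distance at least $s$ from $v$, where $s\le g/2$, then $O(gd^{\ell-s})$ paths from $v$ of length at most $\ell$ pass through $a$.
\item Only $O(d^\ell(1-1/d)^j)$ paths from $v$ of length $\ell$ avoid chords in $j$ prescribed consecutive steps.
\end{enumerate}
\end{obs}

\begin{proof}
For (a), make $G'$ into a $k$-regular multigraph by adding a matching, and run a non-backtracking random walk from $v$. It follows a given path counted by $X_j(v)$, and then an added edge, with probability $1/(kd^j)$. These events are disjoint. For (b), two vertices are joined by at most one path of length below $g/2$. Hence $O(d^{j-s})$ paths of length $j$ lead from $v$ to $a$, and each has $O(d^{\ell-j})$ continuations. For (c), an edge of $G_0$ has $d-1$ continuations in $G_0$.
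\end{proof}

\subsection{The early phase}

A \textbf{cone} $K=(e,\ell)$ consists of an ordered pair of vertices $e$ and a length $1\le\ell\le g-2$. Its paths in a given graph are the paths of length $\ell$ with first arc $e$. Its \textbf{weight} is $w(K)=d^\ell/(kn)$. For a family $\mU$ of cones, let $F_t(\mU)$ be the set of vertices of $W_t$ at which no path of a cone in $\mU$ ends.

\begin{definition}
$G_t$ is \textbf{balanced} if, for every cone $K$ of length $\ell\ge g/400$ and every family $\mU$ of at most $d^{\ell/20}$ cones, at most $w(K)(|F_t(\mU)|+n^{1-\gamma})$ paths of $K$ end in $F_t(\mU)$.
\end{definition}

Put $r=\lceil g/100\rceil$ and $\kappa=e^{-2\Lambda}/2$. For a vertex $v$, let $\mU_t(v)$ be the family of cones $(e,\ell-r+1)$, where $e$ is the $r$-th arc of a path from $v$ in $G_t$ and $r\le\ell\le g-2$. It has at most $d^{g/40}/2$ members and total weight at most $\lambda\deg_{G_t}(v)/d$. All but $O(d^r)$ of the vertices within distance $g-2$ of $v$ are ends of its paths.

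\begin{lem}\label{lem:bal}
Let $t\le t_1$ and suppose that $G_t$ is balanced.
\begin{enumerate}
\item $X_\ell(v)=O(d^\ell p)$ for every vertex $v$ and every $\ell\ge g/400$.
\item If $\mU$ consists of at most $d^{g/40}$ cones of length at most $g-r$, with total weight $w\le2\Lambda$, then $|F_t(\mU)|\ge(e^{-w}-n^{-\gamma/2})m$.
\item In $H_t$ all degrees are at least $(q-2n^{-\gamma/2})m$ and all codegrees are at least $(q^2-2n^{-\gamma/2})m$. Every vertex of $G_t$ has distance at least $g-1$ from at least $\kappa m$ vertices of $W_t$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take $\mU=\emptyset$. For (b), the cones of length below $g/2$ have at most $n^{0.6}$ paths in total. Adding the other cones one at a time gives
\[
|F_t(\mU)|\ge m\prod_{K\in\mU}(1-w(K))-wn^{1-\gamma}-n^{0.6},
\]
and each $w(K)$ is $O(d^{-r})=n^{-\Omega(1)}$. For (c), apply (b) to $\mU_t(v)$ and to $\mU_t(u)\cup\mU_t(v)$.
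\end{proof}

\begin{clm}\label{clm:bal}
W.h.p.\ the process reaches time $t_1$, and $G_t$ is balanced for all $t\le t_1$.
\end{clm}

A matching upper bound on the degrees requires that few unsaturated vertices lie close together. We measure this by
\[
z(v)=\sum_{\ell=1}^{g-2}X_\ell(v)d^{-\ell},\qquad Z=Z_t=\sum_{v\in W_t}z(v).
\]

\begin{clm}\label{clm:upper}
W.h.p., at time $t_1$ we have $Z\le n^{\eta/20}m^2/n$ and $2|\mA_{t_1}|\le(q+n^{-\eta/2})m^2$.
\end{clm}

Let $E=E_t$ be the adjacency matrix of $H_t$ with $q$ subtracted from every entry, and let $Q_t=\operatorname{tr}E^4$. The two claims imply that w.h.p.
\begin{equation}\label{eq:Q1}
Q_{t_1}=O(n^{-\eta/2}m^4).
\end{equation}
Indeed, put $\varepsilon=n^{-\eta/2}$. The bounds on the minimum and average degree give $\sum_v|\deg v-qm|=O(\varepsilon m^2)$. So the codegrees sum to $\sum_v(\deg v)^2\le(q^2+O(\varepsilon))m^3$, and by Lemma \ref{lem:bal}(c) they differ from $q^2m$ by $O(\varepsilon m^3)$ in total. Thus the absolute values of the entries of $E^2$ sum to $O(\varepsilon m^3)$. Each is at most $m$, and \eqref{eq:Q1} follows.

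\subsection{The late phase}

For $t\ge t_1$ we track three conditions:
\begin{enumerate}[label=(\roman*)]
\item the minimum degree of $H_t$ is at least $(q-m^{-\alpha})m$;
\item $Q_t\le m^{4-16\alpha}$;
\item $Z_t\le n^{\eta/10}m^2/n$, if $t\le t_2$.
\end{enumerate}
Condition (ii) implies
\begin{equation}\label{eq:qr}
\|E\|\le m^{1-4\alpha},\qquad \sum_v|\deg_{H_t}v-qm|\le m^{2-4\alpha},\qquad 2|\mA_t|=(q\pm m^{-4\alpha})m^2.
\end{equation}
At time $t_2$, condition (iii) gives $Z<d^{-g/2}$, so no two unsaturated vertices are within distance $g/2$. A path between unsaturated vertices that uses a later chord contains two edge-disjoint paths of $G_{t_2}$ between vertices of $W_{t_2}$, and hence is not short. So no new pair is ever forbidden, and the rest of the process is the random greedy matching in the fixed graph $H=H_{t_2}$.

\begin{clm}\label{clm:late}
Let $M$ be a large even constant. With probability $1-O(M^{-\alpha})-o(1)$, the process reaches size $M$, and (i)--(iii) hold from time $t_1$ until then.
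\end{clm}

Here, and in Sections \ref{sec:late} and \ref{sec:end}, implicit constants may also depend on $\eta$. Let $W(m)$ be the set of unsaturated vertices at size $m$. For a graph $J$ on $[M]$, let $\mu(J)$ be the probability that (iii) holds at time $t_2$, the process reaches size $M$, and $H[W(M)]$ equals $J$ under a uniformly random labeling.

\begin{clm}\label{clm:end}
Fix a large even $M$. If $\lambda\to0$, then $\mu(K_M)\ge1-O(M^{-\alpha})-o(1)$. If $\lambda$ is bounded away from $0$, then $\mu(J)-\mu(J')\to0$ whenever $J$ and $J'$ have the same number of edges.
\end{clm}

\begin{proof}[Proof of Proposition \ref{prop:round}]
Passing to a subsequence, assume that $\lambda$ converges. If the limit is $0$, use the first part of Claim \ref{clm:end} and let $M\to\infty$. Otherwise, let $f_M(i)$ be the probability that the random greedy matching is perfect in a uniformly random graph on $[M]$ with $i$ edges. By Claims \ref{clm:late} and \ref{clm:end} and by \eqref{eq:qr}, the probability of saturation is within $O(M^{-\alpha})+o(1)$ of an average of values $f_M(i)$ with $i/\binom M2=q+O(M^{-\alpha})$.

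Give the edges of $K_M$ independent exponential costs of mean $1$, and match greedily in order of increasing cost. When $2j$ vertices remain there are $j(2j-1)$ candidate edges. By memorylessness, the last edge has cost $\Xi_M$ distributed as $\sum_{j\le M/2}\xi_j/(j(2j-1))$. The $i$ cheapest edges form a uniformly random graph in a uniformly random order. Hence $f_M(i)=\Prob[\Xi_M\le c_i]$, where $c_i$ is the $i$-th smallest cost. As $M\to\infty$, we have $1-e^{-c_i}-i/\binom M2\to0$ in probability, and $\Xi_M$ converges in distribution to $\Xi$, which has no atoms. So these values $f_M(i)$ converge to $\Phi(\lambda)$.
\end{proof}

\section{Proof of Claim \ref{clm:bal}}\label{sec:balanced}

Let $\tau$ be the first time at which $G_t$ is not balanced. At every step before $\min(\tau,t_1)$, the graph $H_t$ has minimum degree at least $\kappa m$.

\subsection{Expansion}

For a $k$-regular multigraph $\Gamma$, let $P$ be the transition matrix of the non-backtracking random walk on its $kn$ arcs. Let $\Pi$ be the orthogonal projection onto the constants.

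\begin{lem}\label{lem:exp}
There are $C_0$ and $\theta<1$, depending only on $k$ and $\Lambda$, such that w.h.p.\ $G_{\min(\tau,t_1)}$ is contained in a $k$-regular multigraph $\Gamma$ on the same vertices with $\|P^j-\Pi\|\le C_0\theta^j$ for all $j$.
\end{lem}

\begin{proof}
After time $\min(\tau,t_1)$, continue by joining uniformly random pairs of unsaturated vertices. This completes the chords to a perfect matching, which we add to $G_0$ to get $\Gamma$. Every step chooses a uniformly random edge from a graph of minimum degree at least $\kappa m$. Let $X,Y$ be vertex sets with $|Y|\le\min(x,n/2)$, where $x=|X|\ge1$, and let $\zeta>0$ be a small constant.

Suppose first that $x\le\zeta n$. We show that
\begin{equation}\label{eq:small}
\Prob[\text{at least $x/2$ vertices of $X$ are matched into }Y]\le(x/n)^{\Omega(x)}.
\end{equation}
Put $m^*=\sqrt{xn}$. On this event, either $x/4$ vertices of $X$ are still unsaturated when the size drops to $m^*$, or at least $x/8$ earlier steps choose a pair joining $X$ to $Y$. A given set of $j$ unsaturated vertices survives a step with probability at most $1-j\kappa/m$. So the first alternative has probability at most $O(1)^x(m^*/n)^{\kappa x/8}$. The conditional probabilities of choosing a pair joining $X$ to $Y$ sum to at most $\sum_{m>m^*}O(x^2/m^2)=O(x\sqrt{x/n})$. So the second has probability at most $(O(\sqrt{x/n}))^{x/8}$. This proves \eqref{eq:small} if $\zeta$ is small.

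Suppose next that $x>\zeta n$. We always have $|\mB_t|=O(tn)+o(n^2)$. Indeed, for a small constant $\beta>0$, at most $ng\sum_{j<\beta g}\binom gj d^{2j+1}(d-1)^g=o(n^2)$ short paths have fewer than $\beta g$ chords. Each chord lies on $O(gd^g)$ short paths, so there are $O(tn)$ other short paths. Thus each of the first $\Omega(n)$ steps joins a vertex of $X$ to a vertex outside $Y$ with conditional probability $\Omega(1)$. By Chernoff's bound, $\Omega(n)$ vertices of $X$ are matched outside $Y$, except with probability $e^{-\Omega(n)}$.

Now consider the bipartite double cover of $\Gamma$, in which a Hamilton cycle of $G_0$ lifts to two $n$-cycles. At most $4(2en/(\varepsilon s))^{\varepsilon s}$ vertex sets of size $s\le n$ have fewer than $\varepsilon s$ boundary edges in these cycles. Given such a set, let $X$ and $Y$ be its two layers, with $|X|\ge|Y|$. Each vertex of $X$ matched outside $Y$ gives a boundary edge. If $\varepsilon>0$ is a small enough constant, the two estimates and a union bound show that w.h.p.\ every set of size $s\le n$ has at least $\varepsilon s$ boundary edges. By Cheeger's inequality (see \cite{HLW}), the second eigenvalue of the cover is at most $k-\varepsilon^2/(2k)$. The spectrum of the cover consists of the eigenvalues of $\Gamma$ and their negatives. Hence all nontrivial eigenvalues of the adjacency matrix $A$ of $\Gamma$ have absolute value at most $k-\varepsilon^2/(2k)$.

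Finally, for a function $f$ on vertices, let $S_+f$ and $S_-f$ evaluate $f$ at the head and the tail of an arc, and let $R$ reverse arcs. Then $B=dP$ satisfies
\[
B=S_+S_-^*-R,\qquad BS_+=S_+A-S_-,\qquad BS_-=dS_+.
\]
On an eigenvector of $A$ with eigenvalue $\nu$, the last two identities give a linear recurrence with characteristic polynomial $x^2-\nu x+d$. For nontrivial $\nu$, its roots have modulus at most $d-\Omega(1)$. So for some $\theta\in(1/d,1)$ we have $\|B^iS_+f\|=O((\theta d)^i)\|f\|$ for all $f\perp\one$. The lemma follows on applying
\[
B^j=(-R)^j+\sum_{i<j}B^iS_+S_-^*(-R)^{j-1-i}
\]
to functions of mean zero.
\end{proof}

Call a graph \textbf{extendable} if it is contained in such a $\Gamma$. This property passes to subgraphs. Let $j\ge g/1000$ and let $S$ be a set of arcs of $\Gamma$. Since $\gamma$ is small, Chebyshev's inequality gives:
\begin{equation}\label{eq:mix}
\text{\parbox{0.85\textwidth}{All but $n^{1-4\gamma}$ arcs begin at most $d^{j-1}(|S|+n^{1-2\gamma})/(kn)$ non-backtracking walks of length $j$ whose last arc is in $S$.}}
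\end{equation}
In a graph as in Observation \ref{obs}, let $T$ be a set of unsaturated vertices. Call an unsaturated vertex $b$ \textbf{$(T,j)$-bad} if more than $d^{j+1}(|T|+n^{1-2\gamma})/(kn)$ paths of length $j$ lead from $b$ to $T$. Apply \eqref{eq:mix} to the $d|T|$ arcs of $G_0$ entering $T$. It shows that an extendable graph has at most $n^{1-4\gamma}$ vertices that are $(T,j)$-bad.

\subsection{A switching}

The next lemma says, roughly, that given all other chords, the far ends of a few chords are spread out. For $\mathbf a=(a_1,\ldots,a_h)$, let $G'-\mathbf a$ be $G'$ with the chords at these vertices removed.

\begin{lem}\label{lem:switch}
Let $t\le t_1$, $h\le n^{1/10}$ and $s\le g/2$, with $hgd^{-s}\le n^{-\gamma}$. Call a sequence of directed chords $a_1b_1,\ldots,a_hb_h$ of $G_t$ separated if they are at distance at least $s$ from each other and from the last chord added. For every function $f\ge0$,
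\[
\E\Big[\one_{\tau\ge t}\sum_{\text{separated}}f(G_t-\mathbf a;\mathbf a,\mathbf b)\Big]\le n^{(O(\eta)-1)h}\max_{G'}\sum_{\mathbf a,\mathbf b}f(G'-\mathbf a;\mathbf a,\mathbf b).
\]
Here $G'$ ranges over the graphs of Observation \ref{obs}, and $\mathbf a,\mathbf b$ over $h$-tuples of vertices. If $h=1$ and $\tau\ge t$ is replaced by $\tau>t$, then the sum on the left may be taken over all directed chords.
\end{lem}

\begin{proof}
Fix a run $\rho$ of $t$ steps with $\tau\ge t$, and a separated sequence. Remove the chords $a_ib_i$. For $i=1,\ldots,h$, add a chord $a_iy_i$, where $y_i\in W_t$ is a new vertex at distance at least $s$ in $G_t$ from all the $a_j$, and at distance at least $g-1$ from $a_i$ in the current graph.

There are at least $\kappa m/2$ choices for each $y_i$. Indeed, at least $\kappa m-2$ vertices of $W_t$ have distance at least $g-1$ from $a_i$ in $G_{t-1}$. A short path from $a_i$ that is not in $G_{t-1}$ must reach the last chord or some $a_jy_j$ with $j<i$. As in Observation \ref{obs}(b), there are $O(hgd^{g-s})=o(m)$ such paths. The other restrictions exclude $O(hd^s)=o(m)$ vertices. If $h=1$ and $\tau>t$, the bound follows directly from Lemma \ref{lem:bal}(c) for $G_t$.

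Let $\rho'$ be the run that chooses $a_iy_i$ in place of $a_ib_i$. It is a legal run, since its final graph has girth at least $g$. We have
\[
\frac{\Prob[\rho]}{\Prob[\rho']}=\prod_{t'<t}\frac{|\mA_{t'}(\rho')|}{|\mA_{t'}(\rho)|}.
\]
A pair that is available in $\rho'$ but not in $\rho$ either contains some $b_i$, or is joined in $\rho$ by a short path through some $a_ib_i$. At time $t'$, the number of pairs of the second kind for a given chord $ab$ is at most
\[
\sum_{j+j'\le g}X_j(a)X_{j'}(b)\le O(d^{g/200})+O\Big(\frac{m_{t'}}n\Big)\sum_j\big(X_j(a)+X_j(b)\big)d^{g-j}=O(m_{t'}),
\]
by Lemma \ref{lem:bal}(a) and Observation \ref{obs}(a). Each factor is therefore at most $1+O(h/m_{t'})$, and $\Prob[\rho]\le n^{O(\eta)h}\Prob[\rho']$.

The triple $(\rho',\mathbf a,\mathbf b)$ determines $\rho$, and $G_t(\rho)-\mathbf a=G_t(\rho')-\mathbf a$. Sum over all switchings and divide by $(\kappa m/2)^h$.
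\end{proof}

\subsection{Balance persists}

By Lemma \ref{lem:exp}, it suffices to show, for each $t\le t_1$, that the event that $\tau=t$ and $G_t$ is extendable has probability $o(1/n)$. Fix $K=(e,\ell)$ and $\mU$ as in the definition of balance, and write $F=F_t(\mU)$.

The \textbf{gate} of a path of $K$ is its first chord at a step in $(\ell/3,0.4\ell]$. By Observation \ref{obs}(c), only $w(K)n^{1-\Omega(1)}$ paths have no gate. The first $0.4\ell$ steps of the paths of $K$ form a tree. Giving a gate at step $i$ the weight $d^{1-i}w(K)$, we see that the gates have total weight at most $w(K)$. Call a gate \textbf{heavy} if the number of paths with this gate that end in $F$ exceeds its weight times $|F|+n^{1-\gamma}/2$. If each step $i$ has fewer than $d^in^{-2\gamma}$ heavy gates, then $O(gn^{1-2\gamma})w(K)$ paths have heavy gates, and the required inequality holds.

Suppose instead that some step $i$ has at least $d^in^{-2\gamma}$ heavy gates. Put $h=\lceil d^{\ell/20}\log n\rceil$ and $s=\ell/5$. Choose $h$ heavy gates $a_jb_j$ at step $i$, one at a time, so that they are separated and have distance at least $s$ from the first arcs of the cones in $\mU$. These restrictions exclude $O(d^{\ell/4}\log n)$ gates at each choice. So there are at least $(d^in^{-2\gamma}/2)^h$ such sequences.

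Let $G^-=G_t-\mathbf a$, and let $F^-\supseteq F$ be defined in $G^-$ as $F$ is in $G_t$. By Observation \ref{obs}(b),
\[
|F^-|\le|F|+2h+O(|\mU|hgd^{g-s})\le|F|+n^{1-2\gamma}.
\]
Similarly, $O(hgd^{\ell-i-s})$ of the paths with gate $a_jb_j$ meet another removed chord after the gate. It follows that each $b_j$ is $(F^-,\ell-i)$-bad in $G^-$.

Let $f$ be the indicator that $G^-$ is extendable, each $a_j$ ends a path of the cone $(e,i-1)$ in $G^-$, and each $b_j$ is $(F^-,\ell-i)$-bad in $G^-$. The maximum in Lemma \ref{lem:switch} is at most $(d^in^{1-4\gamma})^h$. By Markov's inequality, the probability that $\tau\ge t$, $G_t$ is extendable, and step $i$ has this many heavy gates is at most
\[
\big(2n^{2\gamma}\cdot n^{O(\eta)-4\gamma}\big)^h\le n^{-\gamma h}.
\]
For each $\ell$ there are $n^{O(d^{\ell/20})}$ choices of $K$, $\mU$ and $i$, so a union bound finishes the proof. \qed

\section{Proof of Claim \ref{clm:upper}}\label{sec:upper}

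We first bound $|\mA_t|$ in terms of $Z$. We then show that $Z/m$ becomes small, and finally that it keeps decreasing.

\begin{lem}\label{lem:avg}
Fix $t\le t_1$. With probability $1-O(n^{-\gamma})$, if $\tau>t$ and $G_t$ is extendable, then
\[
2|\mA_t|\le\big(q+O(Z/m)+n^{-\gamma}\big)m^2.
\]
\end{lem}

\begin{proof}
All expectations below are restricted to the event in the statement.

\emph{Ambiguous paths.} Call a short path \textbf{ambiguous} if it has $g/13$ consecutive edges in $G_0$, or if the ends of some subpath $I$ are joined by a different path $I'$ of length at most $0.8g$. There are $n^{2-\Omega(1)}$ paths of the first kind. For any other ambiguous path, we may shorten $I$ and $I'$ so that they form a cycle. Then $I$ has length at least $0.2g$, so it contains a chord. Apply Lemma \ref{lem:switch} with $h=1$ and with $f$ counting the paths of length $j-1$ from $a$ to $b$. It shows that the expected number of $j$-cycles containing a chord is at most $n^{O(\eta)}d^j$. A given $I$ lies in $O(gd^{g-|I|})$ short paths. So the expected number of ambiguous paths is at most $n^{2-\Omega(1)}+n^{O(\eta)}g^{O(1)}d^{1.8g}\le n^{2-3\gamma}$.

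\emph{The degree of one vertex.} Fix $u\in W_t$, and consider the paths from $u$ with lengths $\ell\in[0.6g,g-2]$. The gate of such a path is now its first chord $ab$ at a step $i\in(g/4,g/3]$. Every unambiguous path has one. The paths with a given gate and a given length form a \textbf{twig}, of weight $d^{\ell-i+1}/(kn)$. The total weight $w_u$ of the twigs is at most $\lambda$.

If an unambiguous path has gate $ab$ and end $v$, then no other short path from $u$ to $v$ visits $a$. Indeed, $a$ has distance more than $0.2g$ from both $u$ and $v$, so both parts of the other path would be shorter than $0.8g$.

Order the twigs by the label of $a$ and then by $\ell$. For a given twig, let $U\subseteq W_t$ be the set of unsaturated ends of paths in earlier twigs. Let $U^-$ be the set of unsaturated vertices of $G^-=G_t-a$ that end a path of $G^-$ in a twig whose gate has a smaller tail. Then $U^-$ is determined by $G^-$, $u$ and $a$, and $U^-\subseteq U\cup\{a,b\}$. The unambiguous paths of the twig have distinct ends, and those that end in $U$ end in $U^-$.

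Call the twig heavy if $b$ is $(T,\ell-i)$-bad in $G^-$ for $T=U^-$ or for $T=W_t\cup\{a,b\}$, and light otherwise. By Lemma \ref{lem:switch}, the expected number of paths in heavy twigs, summed over $u$, is at most $n^{O(\eta)-1}\cdot O(ngd^g)\cdot n^{1-4\gamma}\le n^{2-3\gamma}$.

Consider a light twig of weight $w$ with $N$ unambiguous paths ending in $W_t$. At most $w(|U|+2n^{1-2\gamma})$ of them end in $U$. So after this twig, the quantity $m-|U|$ is at most
\[
(1-w)(m-|U|)+\big[w(m+2n^{1-2\gamma})-N\big].
\]
The bracket is nonnegative, since the twig is light. For a heavy twig the same holds trivially with $N=0$. Iterating, and using $e^{-w_u}\le q+\lambda-w_u$, we get
\begin{equation}\label{eq:deg}
\deg_{H_t}u\le(q+\lambda)m+O(n^{1-2\gamma})-N_u,
\end{equation}
where $N_u$ counts the unambiguous paths from $u$ to $W_t$ in light twigs.

\emph{The total number of paths.} Let $\Gamma\supseteq G_t$ witness extendability. Consider its non-backtracking walks of length $\ell\in[0.6g,g-2]$ that join vertices of $W_t$ and whose first and last edges lie in $G_0$. Their number is
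\[
\sum_\ell d^{\ell-1}\Big(\frac{(dm)^2}{kn}+O(\theta^\ell n)\Big)=\lambda m^2+O(n^{2-2\gamma}).
\]
If such a walk leaves $G_t$, then up to reversal it first does so at a vertex $a\in W_t$, after $i$ steps with $1\le i\le\ell/2$. By \eqref{eq:mix}, for all but $O(gn^{1-4\gamma})$ vertices $a$ it can be completed in $O(d^{\ell-i}p)$ ways. Using Observation \ref{obs}(a) for the exceptional $a$, we find that $O(d^gpZ+gd^gn^{1-4\gamma})$ walks leave $G_t$. The rest are paths of $G_t$. By Markov's inequality, with probability $1-O(n^{-\gamma})$ we therefore have $\sum_uN_u\ge\lambda m^2-O(mZ+n^{2-2\gamma})$. Now sum \eqref{eq:deg} over $u$.
\end{proof}

Let $t_0$ be the first time with $p\le1/(g\sqrt{\log g})$.

\begin{lem}\label{lem:t0}
At time $t_0$, the ratio $Z/m$ tends to $0$ in probability.
\end{lem}

\begin{proof}
We consider runs in which $G_{t_0}$ is extendable and $\tau>t_0$. We first show that for $t\le t_0$,
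\begin{equation}\label{eq:B}
|\mB_t|=O\big(m^2e^{-\Omega(pg)}+mn^{0.6}\big).
\end{equation}
Choose a constant $j$ with $\|P^j-\Pi\|\le1/2$, and let $D$ be the coordinate projection onto the arcs of $G_t$. Let $\varphi$ be a unit vector with $\|\Pi\varphi\|^2=x$, and put $\psi=(P^j-\Pi)\varphi$, so that $\|\psi\|^2\le(1-x)/4$. A fraction $p/k$ of the arcs lie outside $G_t$, so
\[
\|DP^j\varphi\|^2\le x+\|\psi\|^2-\Big(\frac{xp}{2k}-\|\psi\|^2\Big)\le1-\frac p{2k}.
\]
Let $\chi_-$ and $\chi_+$ indicate the arcs of $G_0$ leaving and entering $W_t$. For $\ell\ge g/2$, the number of paths of length $\ell$ between unsaturated vertices is at most $d^{\ell-1}\langle\chi_-,P^{j_1}(DP^j)^iP^{j_2}\chi_+\rangle$, for suitable $j_1,j_2\ge g/6$ and $i=\Omega(g)$. Both $P^{j_2}\chi_+$ and $(P^*)^{j_1}\chi_-$ have norm $O(p\sqrt n)$. The count is therefore $O(d^\ell p^2ne^{-\Omega(pg)})$. Shorter paths number $O(mn^{0.6})$, and \eqref{eq:B} follows.

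Compare with the unconstrained process, which joins a uniformly random pair of unsaturated vertices at each step. By \eqref{eq:B}, the probability of each of our runs exceeds its unconstrained probability by a factor of at most
\begin{equation}\label{eq:ratio}
\prod_{t<t_0}\big(1+|\mB_t|/|\mA_t|\big)=e^{O(n/g)}.
\end{equation}

Fix $\varepsilon>0$ and an integer $L$. Let $\mathcal E$ be the event that at least $\varepsilon m$ vertices of $W_{t_0}$ are within distance $L$ of another one in $G_{t_0}$. Run the unconstrained process to the end, and call its last $m/2$ edges late. Given $G_{t_0}$, the expected number of late edges whose ends are within distance $L$ in $G_{t_0}$ is $O_L(1)$. So, given $\mathcal E$, with probability at least $1/2$ there are $i=\Omega_{\varepsilon,L}(m)$ disjoint pairs of late edges, each pair being within distance $L$ in the final multigraph. Given that multigraph and its matching, the late edges form a uniformly random subset of the matching, of density $p$. Hence the unconstrained probability of $\mathcal E$ is at most
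\[
2\binom{O_L(n)}ip^{2i}\le\big(O_{\varepsilon,L}(p)\big)^i=\exp\big(-\Omega_{\varepsilon,L}(n\sqrt{\log g}/g)\big).
\]
By \eqref{eq:ratio}, $\mathcal E$ has probability $o(1)$ in our process too.

Outside $\mathcal E$, paths of length at most $L$ contribute at most $k\varepsilon m$ to $Z$. By extendability, those of length $\ell$ contribute $O(m(p+\theta^\ell))$. Thus $Z/m=O(\varepsilon+pg+\theta^L)$, where $pg\to0$ and $\varepsilon,L$ are arbitrary.
\end{proof}

\begin{proof}[Proof of Claim \ref{clm:upper}]
Adding the available pair $ab$ removes paths contributing $2z(a)+2z(b)$ to $Z$, and creates paths contributing at most $z(a)z(b)$. Writing $\delta(H_t)$ for the minimum degree, we obtain
\begin{equation}\label{eq:Z}
\E[Z_{t+1}-Z_t\mid G_t]\le-\frac{2\delta(H_t)Z_t}{|\mA_t|}+\frac{Z_t^2}{|\mA_t|}.
\end{equation}

Fix $\varepsilon>0$ much smaller than $\eta$. Choose $O(\log^2n)$ checkpoints in $[t_0,t_1]$, including both ends, such that the sizes at consecutive checkpoints have ratio $1+o(1)$. W.h.p.\ the bound of Lemma \ref{lem:avg} holds at all of them. Since $|\mA_t|$ decreases, w.h.p.\ the following is true for a suitable constant $C_1$: for as long as $Z\le\varepsilon m$ has held since time $t_0$, we have
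\[
2|\mA_t|\le(q+C_1\varepsilon)m^2\quad\text{and}\quad\delta(H_t)\ge(q-\varepsilon)m.
\]

Stop when one of these three inequalities fails. Until then, the right side of \eqref{eq:Z} is at most $-(4-O(\varepsilon))Z_t/m$. So the stopped process $Z_t/m^{2-C_2\varepsilon}$ is a supermartingale for a suitable constant $C_2$. By Lemma \ref{lem:t0} and the maximal inequality, w.h.p.
\[
Z_t\le\varepsilon m\,(m/m_{t_0})^{1-C_2\varepsilon}
\]
up to and including the stopping time. Hence w.h.p.\ we never stop. At time $t_1$ this gives $Z\le n^{\eta/20}m^2/n$, and Lemma \ref{lem:avg} then gives the bound on $|\mA_{t_1}|$.
\end{proof}

\section{Proof of Claim \ref{clm:late}}\label{sec:late}

Condition on a balanced $G_{t_1}$ satisfying Claim \ref{clm:upper}, and hence \eqref{eq:Q1}. Chords added later are \textbf{new}. Let $\sigma$ be the first time at which one of (i)--(iii) fails, or the size drops to $M$. Before $\sigma$, each unsaturated vertex is saturated in the next step with probability at least $(2/m)(1-O(m^{-\alpha}))$.

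\begin{lem}\label{lem:sample}
Condition on the process up to a time $t$ with $t_1\le t<\sigma$.
\begin{enumerate}
\item Let $T$ be a fixed set. Except with probability $e^{-\sqrt{m_t}}$, the density $|T\cap W_{t'}|/m_{t'}$ varies by $O(m_t^{-4\alpha})$ over the times $t\le t'\le\sigma$ with $m_{t'}\ge m_t/2$.
\item Let $t'>t$ and $j+h\le\sqrt{m_{t'}}$. The probability that $\sigma\ge t'$, that $j$ given pairs become chords during $(t,t']$, and that $h$ given vertices lie in $W_{t'}$, is at most $(C/m_t)^j(Cm_{t'}/m_t)^h$ for a constant $C$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), by \eqref{eq:qr} the density has conditional drift $O(m^{-1-4\alpha})$ and increments $O(1/m)$. Apply Azuma's inequality.

For (b), we may assume that the pairs and vertices are disjoint. Fix the sizes $s_1,\ldots,s_j$ at which the pairs are chosen. Each of these steps has conditional probability $O(s_i^{-2})$. Every other step must avoid the set $U$ of the vertices that are still needed. At least $|U|(\delta(H_{\cdot})-|U|)$ available pairs meet $U$, so such a step has conditional probability at most $1-(2|U|/m)(1-O(m^{-\alpha}))$. As $\sum m^{-1-\alpha}$ converges, the product of all these probabilities is at most
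\[
O(1)^{j+h}\Big(\frac{m_{t'}}{m_t}\Big)^h\prod_is_i^{-2}\Big(\frac{s_i}{m_t}\Big)^2.
\]
Sum over the at most $m_t^j$ choices of the $s_i$.
\end{proof}

We bound the probability that each condition fails at time $\sigma$.

\emph{Condition (iii).} Before $\min(\sigma,t_2)$ we have $Z/m\le m^{-\alpha}$. By \eqref{eq:Z}, the conditional drift of $Z/m^2$ is at most $O(m^{-1-\alpha})Z/m^2$. Its expectation therefore grows by a bounded factor, and (iii) fails with probability $O(n^{-\eta/20})$.

\emph{Condition (ii).} Deleting the vertices $a,b$ changes $Q$ by $-4(E^4)_{aa}-4(E^4)_{bb}+O(m^2)$. The diagonal entries of $E^4$ are nonnegative and sum to $Q$. Each newly forbidden pair changes $Q$ by $O(m^2)$. The chord $ab$ forbids at most $d^gz(a)z(b)$ pairs, which by (iii) is $O(n^{\eta/5}m^2/n)$ in expectation, and it forbids none after time $t_2$. Hence the conditional drift of $Q/m^4$ is at most
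\[
O(m^{-1-\alpha})\,Q/m^4+O\big(m^{-2}+n^{\eta/5-1}\big).
\]
By \eqref{eq:Q1}, if we stop at $\sigma$ or at size $m/2$, whichever comes first, then $Q/m^4$ has expectation $O(m^{-\eta/2})$. So (ii) fails at a size in $(m/2,m]$ with probability $O(m^{16\alpha-\eta/2})$. These probabilities sum to $O(M^{-\alpha})$ over dyadic intervals.

\emph{Condition (i) for $t\le t_2$.} Let $u\in W_t$. Short paths from $u$ are of two kinds, according to whether they have a new chord at step $r$ or later.

Those that do not either have length below $r$, or end where a path of $G_{t_1}$ in a cone of $\mU_t(u)$ ends. By Lemma \ref{lem:bal}(b), the set $F_{t_1}(\mU_t(u))$ has density at least $q-n^{-\gamma/2}$ in $W_{t_1}$. There are at most $\exp(n^{1/30})$ families of at most $d^{g/40}$ cones, and $m\ge n^{1/5}/2$. So by Lemma \ref{lem:sample}(a), applied on dyadic intervals to all these families at once, w.h.p.\ this set has density at least $q-O(m^{-4\alpha})$ in $W_t$, for all $u$ and all $t\le\min(\sigma,t_2)$.

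Let $Y$ count the vertices of $W_t$ reached from $u$ by short paths of the other kind. We bound the $h$-th factorial moment of $Y$, where $h=\lceil20/\eta\rceil$. Given $h$ such vertices and a path to each, process the paths in order. From each, keep only the final piece that starts at its last vertex $x$ lying in $\{u\}$ or in an earlier piece. There are at most $hg+1$ choices for $x$, and the pieces are edge-disjoint. In view of Lemma \ref{lem:sample}(b), charge a piece $C/m_{t_1}$ for each new chord in it and $Cm/m_{t_1}$ for its end.

A piece with $j$ new chords consists of these chords and $j+1$ paths of $G_{t_1}$. The first of these leads from $x$ to $W_{t_1}$, and the others join distinct vertices of $W_{t_1}$. Put $\bar z=Z_{t_1}/m_{t_1}=O(n^{-0.9\eta})$. The nontrivial pieces of length at most $\ell$ with $j$ new chords have total charge at most
\[
\frac{Cm}{m_{t_1}}\,d^\ell\,(C\bar z)^j\sum_iX_i(x)d^{-i},
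\]
where $i$ is the length of the first path and $X_i$ refers to $G_{t_1}$. The sum is at most $k$. One of the following holds for each piece.
\begin{itemize}
\item The vertex $x$ is at least $r/2$ steps along the original path. Then we may take $\ell=g-r/2$.
\item We have $j\ge2$.
\item We have $j=1$ and $i\ge r/2-1$. The sum over such $i$ is $O(gn^{-\eta})$ by Lemma \ref{lem:bal}(a).
\end{itemize}
In each case the total charge is $O(mn^{-0.8\eta})$. The same bound holds for the trivial piece. Hence
\[
\E\big[\one_{\sigma\ge t}\,Y(Y-1)\cdots(Y-h+1)\big]\le\big(O(hg)\,mn^{-0.8\eta}\big)^h,
\]
and $\Prob[\sigma\ge t,\ Y\ge mn^{-\eta/2}]\le n^{-3}$. Combining the two kinds, w.h.p.\ all degrees in $H_t$ are at least $(q-O(m^{-4\alpha}))m$ for $t\le\min(\sigma,t_2)$.

\emph{Condition (i) for $t>t_2$.} The graph is now fixed. On each dyadic interval $(m/2,m]$, apply Lemma \ref{lem:sample}(a) to the neighborhoods of the $m$ remaining vertices. The errors sum geometrically, so the degrees stay at least $(q-O(m^{-4\alpha}))m$. This exceeds $(q-m^{-\alpha})m$ when $M$ is large. The failure probabilities $me^{-\sqrt m}$ sum to $O(M^{-\alpha})$. \qed

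\section{Proof of Claim \ref{clm:end}}\label{sec:end}

Suppose first that $\lambda\to0$. By \eqref{eq:qr}, $H$ has $o(m_{t_2}^2)$ non-edges. By Lemma \ref{lem:sample}(b), each survives to size $M$, with the conditions holding along the way, with probability $O(M^2/m_{t_2}^2)$. Together with Claim \ref{clm:late}, this gives the first statement.

Now let $\lambda$ be bounded away from $0$. Adjacency refers to $H$. A \textbf{pattern} on $j$ vertices prescribes adjacency or non-adjacency to each of them. If it prescribes $i$ adjacencies, its \textbf{frequency} is $\pi=q^i(1-q)^{j-i}$, which is bounded below in terms of $j$.

We first show that patterns occur with the right frequencies. At time $t_2$, by \eqref{eq:qr}, for every set $T$ at most $m^{1-4\alpha}$ vertices have a number of neighbors in $T$ that differs from $q|T|$ by more than $m^{1-2\alpha}$. By induction on $j$, for all but an $O_j(m^{-4\alpha})$ fraction of $j$-tuples, each pattern is shown by $(\pi+O_j(m^{-2\alpha}))m$ vertices. By Lemma \ref{lem:sample}(b), w.h.p.\ no exceptional tuple survives to size $m_{t_2}^{\alpha/j}$. Now apply Lemma \ref{lem:sample}(a) on each dyadic interval to the patterns of all tuples present at its start. We obtain the following for fixed $j$, with probability tending to $1$ as $n\to\infty$ and then $m\to\infty$:
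\begin{equation}\label{eq:pat}
\text{\parbox{0.85\textwidth}{Every pattern on at most $j$ vertices of $W(m)$ has density $\pi+O_j(m^{-2\alpha})$ in $W(m')$, for all $m/2\le m'\le m$.}}
\end{equation}

Choose even constants $M\ll M'\ll L$. The $L/2$ edges chosen between sizes $2L$ and $L$, taken in both directions, give $L$ \textbf{early arcs}. Call a run down to size $M$ \textbf{good} if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item Conditions (i)--(iii) hold from time $t_1$ down to size $M'$.
\item The maximum degree of $H[W(M')]$ is at most $(q+M'^{-\alpha})M'$.
\item For $L\le m\le2L$, every vertex of $W(2L)$ has at most $(q+L^{-\alpha})m$ neighbors in $W(m)$.
\item For every $x\in W(2L)$ and every pattern on at most $M'$ vertices of $W(2L)$, there are $(q\pi\pm L^{-\alpha})L$ early arcs $(y,y')$ such that $y$ shows the pattern and $y'$ is adjacent to $x$.
\end{enumerate}
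The probability of reaching size $M$ by a run that is not good tends to $0$ as $n$, $L$ and $M'$ tend to infinity in this order. For (G1)--(G3) this follows from Claim \ref{clm:late} and \eqref{eq:pat}. For (G4), each step contributes $2q\pi+O_{M'}(L^{-2\alpha})$ such arcs in conditional expectation, by \eqref{eq:qr} and \eqref{eq:pat}. Azuma's inequality and a union bound then apply.

Any two graphs on $[M]$ with equally many edges are connected by moves that replace an edge by a non-edge sharing a vertex with it. So we may assume that $J$ and $J'$ differ only in the neighborhood of one vertex, say $1$, whose degree is the same in both.

We include the labeling of $W(M)$ in the run. Let $\rho$ be a good run that ends with $J$. Let $v$ be the vertex labeled $1$, and let $D$ be its degree in $H[W(M')]$. Let $\mathcal Y$ be the set of early arcs $(y,y')$ such that
\begin{itemize}
\item $y'$ is adjacent to $v$;
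\item $y$ has the same neighbors as $v$ in $W(M')\setminus W(M)$;
\item the neighbors of $y$ in $W(M)\setminus\{v\}$ are those of vertex $1$ in $J'$.
\end{itemize}
By (G4), $|\mathcal Y|=(q\pi\pm L^{-\alpha})L$, where $\pi=q^D(1-q)^{M'-1-D}$. For $(y,y')\in\mathcal Y$, exchanging the roles of $v$ and $y$ gives a run $\rho'$ that ends with $J'$ and has the same value of $D$.

Conversely, a given $\rho'$ arises in this way from at most $(q\pi+L^{-\alpha})L+2$ good runs that end with $J$. Indeed, these correspond to early arcs of $\rho'$ of the kind counted in (G4), with the same $\pi$. If there is any such run, then $\rho'$ differs from it in only two early arcs.

It remains to compare probabilities. Let $e_m$ be the number of edges of $H[W(m)]$ in $\rho$, and $e_m+\Delta_m$ the number in $\rho'$. Then
\[
\frac{\Prob[\rho']}{\Prob[\rho]}=\prod_{M<m\le2L}\frac{e_m}{e_m+\Delta_m}\ge\exp\Big(-\sum_m\frac{\Delta_m}{e_m}\Big).
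\]
Before the altered step, $\Delta_m=0$. After it, $\Delta_m$ is the number of neighbors of $y$ in $W(m)\setminus\{v\}$ minus the number of neighbors of $v$ there. There are three ranges.
\begin{itemize}
\item For $m\le M'$, we have $\Delta_m=0$ by construction.
\item For $m>L$, we have $\Delta_m\le2L^{-\alpha}m$ by (G1) and (G3).
\item For $M'<m\le L$, (G4) shows that each vertex of $W(m)\setminus W(M')$ is adjacent to $y$ for a fraction $q+O_{M'}(L^{-\alpha})$ of the arcs in $\mathcal Y$. So by (G1) and (G2), the average of $\Delta_m$ over $\mathcal Y$ is at most
\[
D+\big(q+O_{M'}(L^{-\alpha})\big)(m-M')-(q-m^{-\alpha})m\le2m^{1-\alpha}+O_{M'}(L^{-\alpha})m.
\]
\end{itemize}
Since $e_m=\Omega(m^2)$ for $m\ge M'$, the average of $\sum_m\Delta_m/e_m$ is at most $\varepsilon=O(M'^{-\alpha})+O_{M'}(L^{-\alpha}\log L)$. By Jensen's inequality, the average of $\Prob[\rho']$ over $\mathcal Y$ is at least $e^{-\varepsilon}\Prob[\rho]$. Summing over $\rho$ gives
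\[
\Prob[\text{the run is good and ends with }J]\le e^\varepsilon\big(1+O_{M'}(L^{-\alpha})\big)\mu(J').
\]
Letting $n$, $L$ and $M'$ tend to infinity in turn yields $\limsup(\mu(J)-\mu(J'))\le0$. The claim follows by symmetry. \qed

\section{Passing $\log_{k-1}n$: proof of Theorem \ref{thm:cor}}\label{sec:cor}

The variable $\Xi$ has a continuous distribution whose support is $[0,\infty)$. Hence $0<\Phi(\lambda)<1$ for all $\lambda>0$. In part (a) we have $\lambda\to0$, and in part (b) $\lambda$ stays in a compact subset of $(0,\infty)$. Both parts follow from Theorem \ref{thm:main}.

For (c), fix a positive integer $j$ and take $g=\lceil\log_{k-1}n\rceil+j$, so that $\lambda=\Theta(d^j)$. By Theorem \ref{thm:main} there is an $n_j$ such that, for $n\ge n_j$, the probability of saturation is within a factor $2$ of $\Phi(\lambda)$, and $\Phi(\lambda)\ge2/\log n$. Choose the $n_j$ increasing, and let $\omega(n)=\max\{j:n_j\le n\}$. Each run takes polynomial time, and the expected number of runs is at most $\log n$. \qed

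\section{Concluding remarks and open problems}\label{sec:closing}

\begin{itemize}
\item We conjecture that the process fails w.h.p.\ whenever $g-\log_{k-1}n\to\infty$. Theorem \ref{thm:main} gives this only when the difference grows sufficiently slowly, and we do not know that the probability of saturation is monotone in $g$. Our proof uses a constant lower bound on the density of available pairs, which is lost for large $\lambda$.

\item The function $\Phi$ is linear near $0$. Since $e^{-\xi_1}$ is uniform and
\[
\E\,e^{\Xi-\xi_1}=\prod_{j\ge2}\frac{j(2j-1)}{(j-1)(2j+1)}=\frac32,
\]
we have $1-\Phi(\lambda)\sim\frac32\lambda$ as $\lambda\to0$. Is the probability of failure $(\frac32+o(1))\lambda$ when $\lambda$ tends to $0$ with $n$, for instance polynomially?

\item We have not made $\omega(n)$ explicit. If the last unsaturated vertices are matched by a perfect matching algorithm instead of greedily, can one reach girth $\log_{k-1}n+\log_{k-1}\log n-O(1)$?

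\item Linial and Simkin \cite{LS} also ask about the variant that starts from the empty graph and may join any two vertices of degree below $k$. It would be interesting to know whether its window lies at the same place.
\end{itemize}

\end{document}
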